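\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Sim}{\mathsf{Sim}}

\title{\bf Merge Sort with Coin Flips:\\ A Shorter Route to Bucket Oblivious Sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asharov, Chan, Nayak, Pass, Ren and Shi showed that a client with room for $2Z$
elements can obliviously sort $n$ elements with $6n\log n$ memory accesses, and
randomly permute them with $4n\log n$, up to an error exponentially small in $Z$.
We give a simpler proof with the same constants and the same error bound.
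The sort is a merge sort in which a coin flip decides which half each element
joins. It does not shuffle its input. Obliviousness of both algorithms follows
in a few lines from a single symmetry.
\end{abstract}

\section{Introduction}

A server that stores a client's encrypted data still sees which addresses the
client reads and writes. An algorithm is \emph{oblivious} if these addresses
tell the server nothing about the data~\cite{GO96}. Many oblivious algorithms
are built from two primitives, oblivious sort and oblivious random permutation
(ORP). Asharov et al.~\cite{ACN20} realized both in $O(n\log n)$ time with small
constants and a small private memory. This note simplifies the proof of their
result.

\subsection{State of the Affairs}

Sorting networks are oblivious. However, bitonic sort~\cite{Bat68} takes
$\Theta(n\log^2 n)$ time, and the $O(n\log n)$ networks of~\cite{AKS83,Goo14}
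have very large constants. The error bound for randomized Shellsort~\cite{Goo10}
is only inverse polynomial. Sorting with Path Oblivious Heap~\cite{Shi20} relies
on the stash analysis of a tree-based oblivious RAM.

The simplest proof of the bounds below that we know of is the original
one~\cite{ACN20}, which has three stages. It routes the elements to random bins
through a butterfly network of padded buckets. It then shows by counting that
permuting each bin gives a uniform permutation, even conditioned on the bin
loads. Finally it runs a comparison sort on the permuted array, a composition
also found in~\cite{HKI12,DDCO17}. The refinements in~\cite{RS21,GWT25} improve
performance and keep this shuffle-then-sort plan.

\subsection{Our Results}

We prove the main result of Asharov et al.~\cite[Sections 1.2 and 3]{ACN20}.

\begin{thm}\label{thm:main}
Let $Z\ge 12$ and $n>2Z$ be integers, and let
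\[
\epsilon(n,Z)=\frac{2n}{Z}\cdot\log\frac{2n}{Z}\cdot e^{-Z/6}.
\]
With client storage $2Z$, there is an $\epsilon(n,Z)$-oblivious sort that makes
at most $6n\log n$ memory accesses, and an $\epsilon(n,Z)$-oblivious random
permutation that makes at most $4n\log n$.
\end{thm}

The hypotheses exclude only trivial cases. If $n\le 2Z$, the client can hold the
whole input. If $n>2Z$ and $Z<12$, then $\epsilon(n,Z)>8e^{-2}>1$.

Suppose that merge sort forms its two halves by flipping a coin for each
element. The split reveals the coins in \emph{input} order, and the merge reveals
the same coins in \emph{sorted} order. Either sequence alone is just a random
string. So it is enough to hide the split, which we do by padding, and the merge
can run in the open.

\paragraph{One symmetry for both problems.}
Once the splits are hidden, the order of the input no longer matters
(Lemma~\ref{lem:order}). To analyze the sort, we may therefore assume that the
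input is already sorted. To analyze the ORP, we may assume that it is already
shuffled. In both cases the conclusion is immediate. This one lemma replaces
the simulation of bin loads, the counting argument, and the reduction from
sorting to ORP (Table~\ref{tab:compare}).

The recursion also needs no routing keys or butterfly indices, and it gives the
stated constants for every $n$. In~\cite{ACN20} they are computed for $2n/Z$ a
power of two, and rounding up can nearly double the cost of routing.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Step & Asharov et al.~\cite{ACN20} & This note\\
\hline
Reaching random bins & route keys through a butterfly & flip coins and recurse\\
Overflow & Chernoff and union bounds & the same\\
ORP & simulate the loads, count outputs given the loads & assume a shuffled input\\
Sort & prove ORP, then compose with a comparison sort & assume a sorted input\\
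\hline
\end{tabular}
\caption{\textbf{The steps of the two proofs.}}
\label{tab:compare}
\end{table}

\paragraph{Ideas from earlier work.}
The padded split is the \textsc{MergeSplit} operation of~\cite{ACN20}, whose
construction was inspired by Bucket ORAM~\cite{FNR15}.
Lemma~\ref{lem:overflow} is their overflow argument, which we prove in full.
Without padding, our ORP is the shuffle of Rao~\cite{Rao61} and
Sandelius~\cite{San62}. Other recursive oblivious shuffles appear
in~\cite{PPY17,RS21}. Dong, Wang and Yi~\cite{DWY26} use a related symmetry,
that a uniform sample has uniform ranks, for a parallel sample sort with large
local memories. Our contribution is the merge sort formulation and the direct
proof through Lemma~\ref{lem:order}.

\section{Preliminaries}

\paragraph{Notations and conventions.}
Logarithms are to base $2$. For an array $\X$ and a permutation $\pi$, the array
$\X\circ\pi$ has $j$-th entry $\X[\pi(j)]$.

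\paragraph{Random-access machines.}
We use the model of~\cite{ACN20}. A server cell holds either a dummy or an
element with an $O(\log n)$-bit tag. The client has private randomness, $2Z$
private cells and $O(1)$ counters. Runtime is the number of server cells read or
written. The server sees only the \emph{access pattern}, which is the sequence
of these operations and their addresses.

\begin{definition}
An algorithm implements a functionality $f$ \emph{$\epsilon$-obliviously} if
there is a simulator $\Sim$ such that, for every input $\X$ of length $n$, the
pair (access pattern, output) is within statistical distance $\epsilon$ of
$(\Sim(1^n),f(\X))$. Here $\Sim$ and $f$ use independent randomness. When
$\epsilon=0$, the algorithm is \emph{perfectly} oblivious.
\end{definition}

\paragraph{Oblivious sort:}
$f(\X)$ is $\X$ in sorted order. We may assume that the elements are distinct:
as usual, the client tags each element with its position when first reading it,
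and breaks ties by the tags. This costs no accesses.

\paragraph{Oblivious permutation:}
$f(\X)=\X\circ\sigma$ for a uniformly random permutation $\sigma$.

\section{Our Construction}

The sort and the ORP share one recursion. We analyze it in
Section~\ref{sec:split}, deduce obliviousness in Sections~\ref{sec:orp}
and~\ref{sec:sort}, and count accesses in Section~\ref{sec:eff}.

\subsection{Oblivious Random Splitting}\label{sec:split}

A \emph{bucket} is a run of $Z$ cells that holds some elements and is padded
with dummies. If a bucket is asked to hold more than $Z$ elements, it
\emph{overflows} and the algorithm aborts.

\begin{algorithm}[Coin-flip sort, with the changes for ORP in brackets]
\label{alg:main}
Call $\textsc{Rec}(A)$, where $A$ is the input $\X$ with a dummy after each
element. These initial dummies are only imagined and cost no accesses.
\begin{algorithmic}
\Function{Rec}{$A$}
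  \If{$A$ has at most $2Z$ cells}
    \State Read $A$ and sort its elements locally [permute them uniformly at random].
    \State Write them to the server as a list without dummies, and \Return this list.
  \EndIf
  \State Let $A_0$ and $A_1$ be empty arrays.
  \For{each successive chunk of $2Z$ cells of $A$ (the last may be shorter)}
    \State Read the chunk and flip a fair coin for each element in it.
    \State For $b=0,1$, append to $A_b$ one bucket holding the elements whose coin is $b$.
  \EndFor
  \State \Return the merge [concatenation] of $\textsc{Rec}(A_0)$ and $\textsc{Rec}(A_1)$.
\EndFunction
\end{algorithmic}
\end{algorithm}

The merge is the ordinary, non-oblivious one. We name each call by the bit
string that leads to it from the root. Its array and list start at server
addresses fixed in advance.

Let $B=2n/Z>4$, which need not be an integer. An array at depth $i\ge1$ has
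$\lceil B/2^i\rceil$ buckets, so all leaves of the recursion are at depth
$d=\lceil\log B\rceil-1<\log B$. The total number of buckets is
\begin{equation}\label{eq:T}
T=\sum_{i=1}^{d}2^i\lceil B/2^i\rceil<\sum_{i=1}^d(B+2^i)<B(\log B+2).
\end{equation}

We analyze the \emph{ideal} version of each algorithm, in which a bucket may
hold any number of elements but is still accessed as $Z$ cells. Imagine that
each element's $d$ coins are flipped in advance. Then call $s$ receives exactly
the elements whose coins begin with $s$.

\begin{lemma}\label{lem:overflow}
Given the same input and randomness, the real and ideal executions coincide
except with probability at most $\epsilon(n,Z)$.
\end{lemma}

\begin{proof}
They coincide unless some ideal bucket receives more than $Z$ elements. A bucket
at depth $1$ is filled from at most $Z$ input positions, and a deeper bucket
from at most two buckets one level up. So a bucket at depth $i$ draws on a fixed
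set of at most $2^{i-1}Z$ elements. Each of them reaches it independently with
probability $2^{-i}$. By Markov's inequality and $\ln2>2/3$, its load $Y$
satisfies
\[
\Pr[Y\ge Z+1]\le\frac{\mathbb{E}[2^Y]}{2^{Z+1}}
\le\frac{(1+2^{-i})^{2^{i-1}Z}}{2^{Z+1}}
\le\frac{e^{Z/2}}{2^{Z+1}}\le\frac12\,e^{-Z/6}.
\]
Now take a union bound over the $T<2B\log B$ buckets.
\end{proof}

It thus suffices to show that the ideal algorithms are perfectly oblivious. In
both cases, \emph{$\Sim$ runs the ideal algorithm on $(1,\dots,n)$ and outputs
its access pattern.}

\begin{lemma}\label{lem:order}
For either ideal algorithm, rearranging the input does not change the joint
distribution of the access pattern and the output.
\end{lemma}

\begin{proof}
Run the algorithm on two arrangements of the same elements. Since all coins are
independent and fair, we may give each element the same coins in both runs. Each
leaf then receives the same set of elements in both runs. It lists this set in
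sorted or in uniformly random order, so we may also have it write the same list
in both runs. The accesses to the input and to the buckets are fixed in advance.
All other accesses, and the output, are determined by the lists at the leaves.
\end{proof}

\subsection{Coin-Flip Oblivious Random Permutation}\label{sec:orp}

\begin{lemma}\label{lem:orp}
The ideal ORP implements random permutation with perfect obliviousness.
\end{lemma}

\begin{proof}
The algorithm never inspects the value of an element. Hence its randomness alone
determines the access pattern $P$ and a permutation $\pi$ such that every input
$\X$ yields the output $\X\circ\pi$. In particular, $P$ is distributed as
$\Sim(1^n)$. By Lemma~\ref{lem:order}, we may replace the input $\X$ by
$\X\circ\sigma$, with $\sigma$ uniform and independent of $(P,\pi)$. The output
becomes $\X\circ(\sigma\circ\pi)$, and $\sigma\circ\pi$ is uniform for every
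value of $(P,\pi)$.
\end{proof}

\subsection{Coin-Flip Oblivious Sort}\label{sec:sort}

\begin{lemma}\label{lem:sort}
The ideal sort implements sorting with perfect obliviousness.
\end{lemma}

\begin{proof}
The output is sorted, as in any merge sort. By Lemma~\ref{lem:order}, we may
assume that the input is in increasing order. Every comparison then has the same
outcome as on $(1,\dots,n)$, so the access pattern is distributed as
$\Sim(1^n)$.
\end{proof}

This proof does not use Lemma~\ref{lem:orp}. In fact the sort flips only
$nd<n\log(n/6)<\log n!$ coins, too few to generate a uniform permutation.

\subsection{Efficiency}\label{sec:eff}

The ORP reads the input once, and writes and reads each bucket once. Its leaves
append their lists directly to the output, so concatenation is free.
By~\eqref{eq:T} and $Z^4\ge12^4>2^{14}$, its runtime is at most
\[
2n+2ZT<2n+4n(\log B+2)=4n\log n-(4\log Z-14)\,n<4n\log n .
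\]
The sort also spends $2n$ accesses on each of the $d$ levels of merging. It
stores each list with its length, which takes fewer than $2\cdot2^{d+1}<n$
further accesses. The extra cost is at most $2nd+n<2n\log n$, so the total is
below $6n\log n$.

At any time the client holds one chunk, one leaf, or the heads of two lists. It
needs no recursion stack, since the name of the current call fits in one
counter. Together with Lemmas~\ref{lem:overflow}, \ref{lem:orp}
and~\ref{lem:sort}, this proves Theorem~\ref{thm:main}.\qed

\section{Extensions}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Extension to Constant Client Storage}

The method of~\cite[Section 4.1]{ACN20} carries over. Let $Z$ be a power of two.
Bitonic sort~\cite{Bat68} sorts $2Z$ cells using $O(1)$ client storage and a
fixed sequence of $2Z\log(2Z)\log(4Z)$ accesses. Pad each chunk and each leaf to
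$2Z$ cells. To split a chunk, label its elements with their coins in one scan.
In a second scan, label its dummies so that each label occurs $Z$ times. Then
sort by label. At a leaf, sort by value with the dummies last, and copy out the
list.

The added accesses are fixed in advance, so the error bound is unchanged. There
are $T/2$ chunks and fewer than $B$ leaves. Hence the sort runs in
$(2+o(1))\,n\log n\log^2Z$ time as $Z\to\infty$. This is a worst-case bound,
since the sort needs neither the long random labels nor the retries
of~\cite{ACN20}.

The ORP does use that device. At each leaf, give all $2Z$ cells random
$\lceil3\log n\rceil$-bit labels, sort by label, and scan for equal labels. If
there are any, which has probability below $1/n$, try again. Then sort once
more by label with the dummies last. The resulting order is uniform and
independent of the number of trials, so the same bounds hold with expected
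runtime.

\subsection{The Original Algorithms}

Our proof also applies to the algorithms of~\cite{ACN20} as written, with ties
broken as above. Let $Z$ be even and $B$ a power of two, and continue the
recursion until each array is a single bucket. Executed level by level, the
splits form their butterfly. An element's coins are its key, and their bucket
$A^{(i)}_{q2^i+s}$ is bucket $q$ (counting from $0$) of call $s\in\{0,1\}^i$.
There are now $B\log B$ buckets below the root, so Lemma~\ref{lem:overflow}
still holds. Lemmas~\ref{lem:order} and~\ref{lem:orp} apply to their ORP without
change.

Their sort runs a comparison sort on the output of the ORP. This preserves
Lemma~\ref{lem:order}, because the new accesses depend only on that output and
on fresh randomness. The proof of Lemma~\ref{lem:sort} then applies, without
using that the permutation is uniform.

\begin{thebibliography}{DDCO17}

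\bibitem[ACN$^+$20]{ACN20}
G.~Asharov, T-H.~H. Chan, K.~Nayak, R.~Pass, L.~Ren, and E.~Shi.
Bucket oblivious sort: An extremely simple oblivious sort.
In \emph{SOSA}, pages 8--14, 2020. arXiv:2008.01765.

\bibitem[AKS83]{AKS83}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
An $O(n\log n)$ sorting network. In \emph{STOC}, pages 1--9, 1983.

\bibitem[Bat68]{Bat68}
K.~E. Batcher. Sorting networks and their applications.
In \emph{AFIPS Spring Joint Computer Conference}, pages 307--314, 1968.

\bibitem[DDCO17]{DDCO17}
H.~Dang, T.~T.~A. Dinh, E.-C. Chang, and B.~C. Ooi.
Privacy-preserving computation with trusted computing via scramble-then-compute.
\emph{Proceedings on Privacy Enhancing Technologies}, 2017(3):21--38, 2017.

\bibitem[DWY26]{DWY26}
Q.~Dong, Y.~Wang, and K.~Yi.
Communication-oblivious permutation and sorting. arXiv:2610.39922, 2026.

\bibitem[FNR$^+$15]{FNR15}
C.~W. Fletcher, M.~Naveed, L.~Ren, E.~Shi, and E.~Stefanov.
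Bucket ORAM: Single online roundtrip, constant bandwidth oblivious RAM.
\emph{Cryptology ePrint Archive}, 2015.

\bibitem[GO96]{GO96}
O.~Goldreich and R.~Ostrovsky.
Software protection and simulation on oblivious RAMs.
\emph{Journal of the ACM}, 43(3):431--473, 1996.

\bibitem[Goo10]{Goo10}
M.~T. Goodrich. Randomized Shellsort: A simple oblivious sorting algorithm.
In \emph{SODA}, pages 1262--1277, 2010.

\bibitem[Goo14]{Goo14}
M.~T. Goodrich. Zig-zag sort: A simple deterministic data-oblivious sorting
algorithm running in $O(n\log n)$ time. In \emph{STOC}, pages 684--693, 2014.

\bibitem[GWT$^+$25]{GWT25}
T.~Gu, Y.~Wang, A.~Tinoco, B.~Chen, K.~Yi, and E.~Shi.
Flexway O-Sort: Enclave-friendly and optimal oblivious sorting.
In \emph{USENIX Security Symposium}, 2025.

\bibitem[HKI$^+$12]{HKI12}
K.~Hamada, R.~Kikuchi, D.~Ikarashi, K.~Chida, and K.~Takahashi.
Practically efficient multi-party sorting protocols from comparison sort
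algorithms. In \emph{ICISC}, 2012.

\bibitem[PPY17]{PPY17}
S.~Patel, G.~Persiano, and K.~Yeo.
CacheShuffle: An oblivious shuffle algorithm using caches.
arXiv:1705.07069, 2017.

\bibitem[Rao61]{Rao61}
C.~R. Rao. Generation of random permutations of given number of elements using
random sampling numbers. \emph{Sankhy\=a A}, 23:305--307, 1961.

\bibitem[RS21]{RS21}
V.~Ramachandran and E.~Shi. Data oblivious algorithms for multicores.
In \emph{SPAA}, 2021. arXiv:2008.00332.

\bibitem[San62]{San62}
M.~Sandelius. A simple randomization procedure.
\emph{Journal of the Royal Statistical Society B}, 24:472--481, 1962.

\bibitem[Shi20]{Shi20}
E.~Shi. Path Oblivious Heap: Optimal and practical oblivious priority queue.
In \emph{IEEE Symposium on Security and Privacy}, 2020.

\end{thebibliography}

\end{document}
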